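\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Modules as Fixed Points]{Modules as Fixed Points: \\ A Short Route from Shift Equivalence \\ to Graded Morita Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, Ruiz, and Tomforde proved that if two finite graphs without sinks are
related by a module shift equivalence for which two natural diagrams commute,
then their Leavitt path algebras over any field are graded Morita equivalent.
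We give a short proof of this theorem, starting from the defining relations of
the algebras. A module over $L_k(E)$ amounts to a $kE^0$-module $V$ with an
isomorphism $kE^1\otimes V\to V$, and in these terms the equivalence and its
inverse can be written down directly. Neither the bridging bimodule nor Morita
theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Much of the work on classifying Leavitt path algebras asks how far a relation
between adjacency matrices is reflected in the module categories of the
algebras. This article concerns one such relation, which comes from symbolic
dynamics.

Square matrices $A$ and $B$ over $\ZZ_{\geq0}$ are \emph{shift equivalent} if the
equations
\begin{equation}\label{SE-eq}
RS=A^n,\qquad SR=B^n,\qquad AR=RB,\qquad BS=SA
\end{equation}
can be solved with $n\geq1$ and with matrices $R$ and $S$ over $\ZZ_{\geq0}$.
For a field $k$ and finite graphs $E$ and $F$ without sinks, consider the
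following conditions.
\begin{quote}
\begin{itemize}
\item[(SE)] The adjacency matrices $A_E$ and $A_F$ are shift equivalent.
\item[(GrME)] The $\ZZ$-graded algebras $L_k(E)$ and $L_k(F)$ are graded Morita
equivalent.
\end{itemize}
\end{quote}
Hazrat showed that (GrME) implies (SE), and conjectured the converse
\cite[Proposition~15 and Remark~16]{HazDyn}. Abrams, Ruiz, and Tomforde
approached the converse in two steps. They first rewrote \eqref{SE-eq} as four
isomorphisms of bimodules, a condition they call (MSE)
\cite[Theorem~3.9]{ART}. Their main theorem \cite[Theorem~6.7]{ART} then says
that (GrME) holds whenever these isomorphisms make two diagrams commute, a
condition they call (Com). Bilich and Dor-On have since disproved the conjecture
\cite{BD}, so the diagrams cannot be omitted.

The proof of ${\rm(Com)}\Rightarrow{\rm(GrME)}$ in \cite{ART} occupies most of
three sections. It constructs a \emph{bridging bimodule} by verifying the
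Cuntz--Krieger relations in an endomorphism ring
\cite[Proposition~4.8 and Theorem~4.11]{ART}. It then shows that the
construction respects isomorphisms and tensor products
\cite[Propositions~5.2 and~5.5]{ART}, and computes it for powers of the edge
bimodule \cite[Lemma~6.1]{ART}, each time treating vertices, edges, and ghost
edges separately. Morita's theorem finishes the argument. The survey
\cite[Theorem~8.11.5]{CH} follows the same route, and the pointed refinement in
\cite{BDHR} also rests on the bridging bimodule. We know of no other proof of
the theorem in its full generality.

Our contribution is a proof that consists of one elementary lemma and one
three-line calculation. The idea can already be seen for matrices. Suppose
\eqref{SE-eq} holds. If a vector $w$ is fixed by $B$, then $Rw$ is fixed by $A$,
because $A(Rw)=RBw=Rw$. If $v$ is fixed by $A$, then $RSv=A^nv=v$. By symmetry,
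$R$ and $S$ are mutually inverse bijections between the fixed vectors of $B$ and
those of $A$. Now the relations (CK1) and (CK2) say precisely that an
$L_k(E)$-module is a ``fixed vector'' of the edge bimodule, that is, a
$kE^0$-module $V$ with a chosen isomorphism $kE^1\otimes V\to V$. The two matrix
computations can therefore be repeated with isomorphisms in place of equalities.
One thing remains to be checked, namely that the analogue of $RSv=v$ respects
the chosen isomorphisms, and (Com) supplies this.

The ingredients have precedents. The description of modules is, in the language
of quiver representations, due to Ko\c{c} and \"Ozayd{\i}n
\cite[Proposition~3.2]{KO}. It reflects the fact that $L_k(E)$ is a universal
localization of the path algebra \cite{AB}, and we reprove it here. The closest
earlier argument is that of Smith \cite[\S3]{Smith}, who treats the case $A=RS$,
$B=SR$ by tensoring graded modules over path algebras with the bimodules of $R$
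and $S$, and then passing to a quotient category. In that case the idea is also
known as the ``rolling rule'' for fixed points of functors \cite{BBGW}. Our
formula for the action of an edge on a tensor product extends the one in
\cite[Theorem~4.11]{ART}, which goes back to $C^*$-algebraic constructions of
Ery\"uzl\"u \cite{Ery} and of Meyer and Sehnem \cite{MS}; see \cite{MRY} for a
related bicategorical theory of rings. The point of the present article is that
the module description and the tensor functors, used together, handle every
exponent $n$ and all the linear isomorphisms allowed by (Com).

Section~\ref{prelim-sec} fixes notation and recalls the passage from matrices to
bimodules. Section~\ref{modules-sec} contains the lemma on modules. In
Section~\ref{main-sec} we state and prove the main theorem
(Theorem~\ref{main-thm}). Two closing subsections recover the bridging bimodule
from our functors and discuss strong shift equivalence.

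\section{Preliminaries}\label{prelim-sec}

Throughout, $k$ is a field, and $E=(E^0,E^1,s,r)$ and $F$ are finite graphs in
which every vertex emits an edge. Sources are allowed. Modules are unital, $k$
acts centrally on bimodules, and maps are composed from right to left.

The \emph{Leavitt path algebra} $L_k(E)$ is the $k$-algebra with generators
$v\in E^0$ and $e,e^*$ for $e\in E^1$, and with relations
\begin{quote}
\begin{itemize}
\item[(V)] $vw=\delta_{v,w}v$ for $v,w\in E^0$,
\item[(E1)] $s(e)e=e=er(e)$ for $e\in E^1$,
\item[(E2)] $r(e)e^*=e^*=e^*s(e)$ for $e\in E^1$,
\item[(CK1)] $e^*f=\delta_{e,f}r(e)$ for $e,f\in E^1$,
\item[(CK2)] $v=\sum_{s(e)=v}ee^*$ for $v\in E^0$.
\end{itemize}
\end{quote}
Its identity is $\sum_v v$. It is $\ZZ$-graded, with $v$, $e$, and $e^*$ in
degrees $0$, $1$, and $-1$. We write $kE^0$ for the algebra with basis $E^0$ and
multiplication (V). We write $kE^1$ for the $kE^0$--$kE^0$-bimodule with basis
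$E^1$ in which $vew=\delta_{v,s(e)}\delta_{r(e),w}e$.

\begin{ntn}[Tensor Products]\label{tensor-ntn}
Put $X:=kE^1$ and $Y:=kF^1$. An unadorned tensor product is taken over $kE^0$ or
$kF^0$, as its factors dictate. Different bracketings of a tensor product are
identified by the canonical associativity isomorphisms.
\end{ntn}

\begin{dfn}[Graded Morita Equivalence]\label{grme-def}
The \emph{suspensions} of a graded module $V$ are given by $V(d)_i=V_{d+i}$. A
functor between categories of graded right modules, with degree-preserving maps,
is \emph{graded} if it commutes with all suspensions. Two graded rings are
\emph{graded Morita equivalent} if there are mutually quasi-inverse graded
functors between their categories of graded right modules.
\end{dfn}

One may ask instead for an equivalence between the categories of all right
modules that lifts to a graded functor. The two definitions agree
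\cite[Theorem~2.3.8]{HazBook}, but we do not need this, since our proof verifies
both.

\begin{rmk}[Left and Right Modules]\label{left-rmk}
Fixing each $v$ and exchanging $e$ with $e^*$ preserves the relations once
products are reversed. This defines an involution $t\mapsto t^*$ of $L_k(E)$ that
negates degrees. A left module $V$ thus becomes a right module under
$\xi t:=t^*\xi$, and in the graded case we place $V_{-i}$ in degree $i$. The
resulting isomorphisms of categories commute with forgetting the grading, and
they turn suspension by $d$ into suspension by $-d$. Hence either definition of
(GrME) may be checked on left modules. From now on, modules are left modules.
\end{rmk}

The next result, which is \cite[Theorem~3.9]{ART}, explains the hypotheses of the
main theorem. It is not used in the proof of that theorem.

\begin{prp}[Shift Equivalence in terms of Bimodules]\label{MSE-prp}
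Condition {\rm(SE)} is equivalent to the following condition.
\begin{itemize}
\item[{\rm(MSE)}] There are an integer $n\geq1$, a $kE^0$--$kF^0$-bimodule $M$,
a $kF^0$--$kE^0$-bimodule $N$, and bimodule isomorphisms
\begin{align*}
\omega_E&\colon M\otimes N\to X^{\otimes n}, &
\omega_F&\colon N\otimes M\to Y^{\otimes n},\\
\sigma_M&\colon X\otimes M\to M\otimes Y, &
\sigma_N&\colon Y\otimes N\to N\otimes X.
\end{align*}
\end{itemize}
\end{prp}

\begin{proof}
A bimodule $M=\bigoplus_{v,w}vMw$ is determined up to isomorphism by the matrix
$[M]:=(\dim_k vMw)_{v,w}$, and every matrix over $\ZZ_{\geq 0}$ arises in this
way. We have $[X]=A_E$ and $[Y]=A_F$. Also $M\otimes N=\bigoplus_w Mw\otimes_k wN$,
so $[M\otimes N]=[M][N]$. For finite-dimensional $M$ and $N$, the four
isomorphisms are therefore equivalent to \eqref{SE-eq} with $R=[M]$ and $S=[N]$.

Finite dimensionality is automatic in (MSE). Indeed, for $w\in F^0$ we have
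$wN\otimes M\cong wY^{\otimes n}\neq0$ because $F$ has no sinks, so $wN\neq0$. As
$Mw\otimes_k wN$ embeds in $X^{\otimes n}$, each $Mw$ is finite-dimensional. The
argument for $N$ is symmetric.
\end{proof}

\section{Describing Modules \\ in terms of the Edge Bimodule}\label{modules-sec}

In this section we prove the one lemma that the main theorem requires. It lets us
work with modules without mentioning ghost edges again.

\begin{dfn}
The \emph{structure map} of an $L_k(E)$-module $V$ is the $kE^0$-linear map
$$a_V\colon X\otimes V\to V,\qquad a_V(x\otimes\xi)=x\xi.$$
\end{dfn}

\begin{lem}[Modules are Fixed Points; cf.\ {\cite[Proposition~3.2]{KO}}]
\label{fixed-lem}\leavevmode
\begin{enumerate}
\item Every structure map is bijective. Conversely, if $V$ is a $kE^0$-module,
then each $kE^0$-linear isomorphism $X\otimes V\to V$ is the structure map of a
unique $L_k(E)$-action extending the action of $kE^0$.
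\item A $kE^0$-linear map $h\colon V\to V'$ between $L_k(E)$-modules is
$L_k(E)$-linear if and only if $h\circ a_V=a_{V'}\circ(\id_X\otimes h)$.
\item A decomposition $V=\bigoplus_{i\in\ZZ}V_i$ of an $L_k(E)$-module into
$kE^0$-submodules is a grading if and only if
$a_V(X\otimes V_i)\subseteq V_{i+1}$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each element of $X\otimes V$ has a unique expression
$\sum_{e\in E^1}e\otimes\xi_e$ with $\xi_e\in r(e)V$. Consequently the formulas
\begin{equation}\label{ab-eq}
a(e\otimes\xi)=e\xi,\qquad b(\xi)=\sum_{e\in E^1}e\otimes e^*\xi
\end{equation}
match pairs of $kE^0$-linear maps $a\colon X\otimes V\to V$ and
$b\colon V\to X\otimes V$ bijectively with families of $k$-linear operators
$e,e^*$ on $V$ that satisfy (E1) and (E2). We have
$$(b\circ a)(f\otimes\xi)=\sum_{e\in E^1}e\otimes e^*f\xi
\qquad\text{and}\qquad
(a\circ b)(\xi)=\sum_{v\in E^0}\ \sum_{s(e)=v}ee^*\xi.$$
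Comparing coefficients of $e$ in the first equation shows that $b\circ a=\id$ is
equivalent to (CK1). Comparing components in $V=\bigoplus_v vV$ in the second
shows that $a\circ b=\id$ is equivalent to (CK2), which is imposed at every vertex
because $E$ has no sinks. So the $L_k(E)$-actions extending that of $kE^0$
correspond exactly to the pairs $(a,b)$ with $b=a^{-1}$.

(2) The stated equation says that $h$ commutes with every $e$. It can be rewritten
as $(\id_X\otimes h)\circ a_V^{-1}=a_{V'}^{-1}\circ h$, which by \eqref{ab-eq}
says that $h$ commutes with every $e^*$.

(3) The stated inclusions say that every $e$ raises degrees by one. Since $a_V$ is
bijective, they force $a_V^{-1}(V_{i+1})=X\otimes V_i$, and then \eqref{ab-eq}
shows that every $e^*$ lowers degrees by one.
\end{proof}

\section{From Compatible Isomorphisms \\ to Graded Morita Equivalence}\label{main-sec}

\subsection{The Main Result}

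Given isomorphisms as in (MSE), we follow \cite[Definition~5.3]{ART} and write
\begin{align*}
\sigma_M\#\sigma_N&:=(\id_M\otimes\sigma_N)\circ(\sigma_M\otimes\id_N),\\
\sigma_N\#\sigma_M&:=(\id_N\otimes\sigma_M)\circ(\sigma_N\otimes\id_M).
\end{align*}
The maps called $\nu_n^E$ and $\nu_n^F$ in \cite{ART} only move brackets, so under
Notation~\ref{tensor-ntn} they are identity maps. The following statement is
therefore exactly \cite[Theorem~6.7]{ART}.

\begin{thm}[{\rm(Com)} implies {\rm(GrME)}]\label{main-thm}
Let $E$ and $F$ be finite graphs without sinks, and let $k$ be a field. Assume
that {\rm(MSE)} holds with data $n,M,N,\omega_E,\omega_F,\sigma_M,\sigma_N$ for
which both of the diagrams
$$
\xymatrix@C=4pc{
X\otimes M\otimes N\ar[r]^{\sigma_M\#\sigma_N}\ar[d]_{\id_X\otimes\omega_E}
 & M\otimes N\otimes X\ar[d]^{\omega_E\otimes\id_X}\\
X\otimes X^{\otimes n}\ar@{=}[r] & X^{\otimes n}\otimes X
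}
$$
and
$$
\xymatrix@C=4pc{
Y\otimes N\otimes M\ar[r]^{\sigma_N\#\sigma_M}\ar[d]_{\id_Y\otimes\omega_F}
 & N\otimes M\otimes Y\ar[d]^{\omega_F\otimes\id_Y}\\
Y\otimes Y^{\otimes n}\ar@{=}[r] & Y^{\otimes n}\otimes Y
}
$$
are commutative. Then $L_k(E)$ is graded Morita equivalent to $L_k(F)$.
\end{thm}

\begin{proof}
\textsc{Step 1: The functors.} For an $L_k(F)$-module $W$, the composite
\begin{equation}\label{Phi-eq}
X\otimes M\otimes W\xrightarrow{\ \sigma_M\otimes\id_W\ }
M\otimes Y\otimes W\xrightarrow{\ \id_M\otimes a_W\ }M\otimes W
\end{equation}
is an isomorphism of $kE^0$-modules. By Lemma~\ref{fixed-lem}(1), it is the
structure map of an $L_k(E)$-module $\Phi W:=M\otimes W$. If $h$ is
$L_k(F)$-linear, then $\Phi h:=\id_M\otimes h$ intertwines the maps
\eqref{Phi-eq}, so it is $L_k(E)$-linear by Lemma~\ref{fixed-lem}(2). Thus $\Phi$
is a functor. In the same way, $\sigma_N$ gives a functor $\Psi V:=N\otimes V$
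from $L_k(E)$-modules to $L_k(F)$-modules.

\smallskip
\noindent\textsc{Step 2: They are mutually inverse.} Let $V$ be an
$L_k(E)$-module. Applying the definition \eqref{Phi-eq} to $\Psi$ and then to
$\Phi$ shows that $\Phi\Psi V=M\otimes N\otimes V$ has structure map
$$a_{\Phi\Psi V}=(\id_{M\otimes N}\otimes a_V)\circ
\big((\sigma_M\#\sigma_N)\otimes\id_V\big).$$
For $j\geq1$, let $a_j\colon X^{\otimes j}\otimes V\to V$ send
$x_1\otimes\cdots\otimes x_j\otimes\xi$ to $x_1\cdots x_j\xi$. Then $a_1=a_V$ and
$$a_j\circ(\id_{X^{\otimes j}}\otimes a_V)=a_{j+1}=a_V\circ(\id_X\otimes a_j),$$
so every $a_j$ is bijective. Hence
$$\eta_V:=a_n\circ(\omega_E\otimes\id_V)\colon\ \Phi\Psi V\to V$$
is an isomorphism of $kE^0$-modules, and it is natural in $V$. Using the first
diagram for the middle equality, we find
\begin{align*}
\eta_V\circ a_{\Phi\Psi V}
&=a_{n+1}\circ\Big(\big[(\omega_E\otimes\id_X)\circ(\sigma_M\#\sigma_N)\big]
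   \otimes\id_V\Big)\\
&=a_{n+1}\circ(\id_X\otimes\omega_E\otimes\id_V)\\
&=a_V\circ(\id_X\otimes\eta_V).
\end{align*}
By Lemma~\ref{fixed-lem}(2), $\eta_V$ is $L_k(E)$-linear. So $\Phi\Psi\cong\id$.
Symmetrically, $\omega_F$ and the second diagram give a natural isomorphism
$\eta'_W\colon\Psi\Phi W\to W$.

\smallskip
\noindent\textsc{Step 3: The gradings.} For graded modules $W$ and $V$, put
$$(\Phi W)_i:=M\otimes W_i\qquad\text{and}\qquad(\Psi V)_i:=N\otimes V_{i-n}.$$
The map \eqref{Phi-eq} and its counterpart for $\Psi$ raise degrees by one, so
these are gradings by Lemma~\ref{fixed-lem}(3). With them, $\Phi$ and $\Psi$ send
degree-preserving maps to degree-preserving maps and commute with suspensions.
Finally, $a_n$ raises degrees by $n$, so $\eta_V$ carries
$(\Phi\Psi V)_i=M\otimes N\otimes V_{i-n}$ into $V_i$. Likewise $\eta'_W$ carries
$(\Psi\Phi W)_i=N\otimes M\otimes W_{i-n}$ into $W_i$.

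Thus $\Phi$ and $\Psi$ are mutually quasi-inverse graded functors, both on graded
modules and on all modules. By Remark~\ref{left-rmk}, (GrME) holds.
\end{proof}

\begin{rmk}
The proofs of Lemma~\ref{fixed-lem} and Theorem~\ref{main-thm} never use that $k$
is a field. They hold as written over any commutative ring with identity.
\end{rmk}

\subsection{Recovering the Bridging Bimodule}

Although the proof does not use the bridging bimodule, it yields that bimodule and
its invertibility. Right multiplications are endomorphisms of the left module
$L_k(F)$, so functoriality makes
$$P:=\Phi(L_k(F))=M\otimes L_k(F)$$
a graded $L_k(E)$--$L_k(F)$-bimodule. By \eqref{Phi-eq}, edges act on $P$ as in
\cite[Theorem~4.11(2)]{ART}. The uniqueness in Lemma~\ref{fixed-lem}(1) then
identifies $P$ with the bridging bimodule of $(M,\sigma_M)$.

The canonical bijection $P\otimes_{L_k(F)}W\to\Phi W$ is $L_k(E)$-linear, because
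for fixed $\xi\in W$ it is the image under $\Phi$ of the map $t\mapsto t\xi$.
Putting $Q:=\Psi(L_k(E))$ and using the naturality of $\eta$ and $\eta'$, we
obtain bimodule isomorphisms
$$P\otimes_{L_k(F)}Q\cong\Phi\Psi(L_k(E))\cong L_k(E)
\qquad\text{and}\qquad Q\otimes_{L_k(E)}P\cong L_k(F).$$
So the particular functor $-\otimes_{L_k(E)}P$ used in \cite{ART} is also a graded
equivalence.

\subsection{Strong Shift Equivalence and the Hazrat Conjecture}

\emph{Strong shift equivalence} is the equivalence relation on square matrices over
$\ZZ_{\geq0}$ generated by the pairs $(RS,SR)$, with $R$ and $S$ rectangular over
$\ZZ_{\geq0}$. The following consequence of Theorem~\ref{main-thm} is due to
Hazrat for graphs without sources \cite[Proposition~15(2)]{HazDyn}, and appears in
general in \cite[Proposition~6.9]{ART}.

\begin{cor}[Strong Shift Equivalence implies {\rm(GrME)}]
If $A_E$ and $A_F$ are strong shift equivalent, then $L_k(E)$ is graded Morita
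equivalent to $L_k(F)$.
\end{cor}

\begin{proof}
If $A_E=RS$ and $A_F=SR$, choose $M$ and $N$ with $[M]=R$ and $[N]=S$, and
identify $X$ with $M\otimes N$ and $Y$ with $N\otimes M$. With $n=1$, all four maps
in (MSE) can be taken to be identities. The diagrams then commute, and
Theorem~\ref{main-thm} applies.

For a chain of such steps we compose the equivalences. An intermediate graph may
have sinks. For such a graph, use the algebra in which (CK2) is imposed at the
sinks as well, with an empty sum on the right. The proofs of
Lemma~\ref{fixed-lem} and Theorem~\ref{main-thm} apply to these algebras
unchanged.
\end{proof}

For finite graphs with neither sinks nor sources, Bilich and Dor-On have proved
the converse: (GrME) implies that the adjacency matrices are strong shift
equivalent \cite[Theorem~A]{BD}. Kim and Roush found primitive matrices that are
shift equivalent but not strong shift equivalent \cite{KR}, and so Hazrat's
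conjecture fails. For the graphs of those matrices, (MSE) holds by
Proposition~\ref{MSE-prp}. Steps~1 and~2 above then still produce graded functors
$\Phi$ and $\Psi$ and natural $kE^0$-linear isomorphisms $\Phi\Psi V\to V$, and
likewise for $F$. What fails, for every choice of the data, is that these
isomorphisms all commute with the edges.

\end{document}
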